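\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\OG}{\mathrm{OG10}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{subsection}
\begin{document}

\title{The topological Brauer group of O'Grady's tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

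\begin{abstract}
We prove that a hyper-K\"ahler manifold of type $\OG$ has no integral cohomology in degree three and no torsion in degree four. In particular its topological Brauer group vanishes. We use the Abel--Jacobi map of a linear system of genus five curves on a K3 surface to show that a degree three class with finite coefficients is, on the stable locus, a multiple of the obstruction to the existence of a universal sheaf. We then show that this obstruction does not extend to O'Grady's resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine the integral cohomology groups of degree three and four of the ten-dimensional hyper-K\"ahler manifolds discovered by O'Grady \cite{OG}.

\subsection{Reminders on the topological Brauer group}
Let $X$ be a smooth complex projective variety. Its Brauer group sits in an exact sequence
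\begin{equation}\label{brauer}
0\longrightarrow \bigl(H^2(X,\Z)/\NS(X)\bigr)\otimes\Q/\Z\longrightarrow \Br(X)\longrightarrow H^3(X,\Z)_{\mathrm{tors}}\longrightarrow 0.
\end{equation}
The last term is called the topological Brauer group of $X$. It is expected to vanish when $X$ is hyper-K\"ahler. We refer to the introduction of the paper of Hartlieb and Verni \cite{HV} for this problem and for the more general question of torsion in $H^*(X,\Z)$.

Markman \cite{Mar} proved that manifolds of type $\mathrm{K3}^{[n]}$ have torsion-free cohomology, see also \cite{Tot}. Kapfer and Menet \cite{KM} proved the same for generalized Kummer fourfolds. Hartlieb and Verni showed that the topological Brauer group of a generalized Kummer variety vanishes when the dimension is divisible by four, and they bounded its exponent in the other dimensions.

For type $\OG$, Rapagnetta \cite{Rap} computed the lattice $H^2(X,\Z)$, which has rank $24$. De Cataldo, Rapagnetta and Sacc\`a \cite{dCRS} computed the Hodge numbers, and in particular found $b_3=0$ and $b_4=300$. Their method rests on the decomposition theorem and gives no information on torsion.

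\subsection{The main result}
We settle the problem for this deformation type.

\begin{theorem}\label{main}
Let $X$ be a compact hyper-K\"ahler manifold of type $\OG$. Then $H^3(X,\F_p)=0$ for every prime $p$. Equivalently,
\[
H^3(X,\Z)=0\qquad\text{and}\qquad H^4(X,\Z)\ \text{is torsion-free}.
\]
\end{theorem}

The two forms are equivalent by the universal coefficient theorem. By Poincar\'e duality one also gets that $H^{17}(X,\Z)=0$ and that $H^{18}(X,\Z)\cong H_2(X,\Z)$ is torsion-free.

\begin{corollary}
Let $X$ be a projective hyper-K\"ahler manifold of type $\OG$ with Picard number $\rho$. Then $\Br(X)\cong(\Q/\Z)^{24-\rho}$, and the Chow group $\CH^2(X)$ is torsion-free.
\end{corollary}

Indeed, the first assertion follows from \eqref{brauer}. For the second, the torsion subgroup of $\CH^2(X)$ embeds in $H^3(X,\Q/\Z)$ by the theorem of Merkurjev and Suslin \cite[\S 18]{MS}, and this group is zero by Theorem \ref{main}.

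We do not decide whether the whole of $H^*(X,\Z)$ is torsion-free. Our argument says nothing about the degrees $5,\dots,16$.

\subsection{Strategy of proof}
We take for $X$ the symplectic resolution of a moduli space $M$ of one-dimensional sheaves on a double plane $S$, supported on the preimages of conics. This is the model used in \cite{Rap} and \cite{dCRS}. The stable locus $M^s$ carries no universal sheaf, and the topological obstruction is a class $w\in H^3(M^s,\Z)$ of order two. Thus $X$ has a dense open subset with nonzero topological Brauer group, and the main case of the theorem is $p=2$.

As in \cite{KM} and \cite{HV}, we compare $X$ with a Hilbert scheme of points by means of a rational map. The map used in \cite{HV} is generically finite, and it controls the torsion away from its degree. We use instead the Abel--Jacobi map on divisors of degree four. It is not dominant, but it lifts to the \emph{stack} of stable sheaves, and the lift is injective on $H^3$ with $\F_p$-coefficients for every $p$. Its source is birational to a $\PP^1$-bundle over $S^{[4]}$, and from this we deduce that it kills every class $y\in H^3(X,\F_p)$. After taking care of the reducible curves we find that $y|_{M^s}$ is a multiple of $w$.

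It remains to see that $w$ modulo $2$ does not extend to $X$, which we check on rank two bundles over a curve of genus two. This fact is used twice: it gives $y|_{M^s}=0$, and it shows that no nonzero class of degree three is supported on the exceptional divisor. The idea of playing the obstruction class against the exceptional divisor goes back to Nitsure's work \cite{Nit} on desingularized moduli spaces of bundles over curves.

\subsection{Organization of the paper}
Section \ref{sec2} contains some elementary facts on degree three cohomology and introduces $X$ and $w$. The Abel--Jacobi map is studied in Section \ref{sec3}, and the reducible curves in Section \ref{sec4}. In Section \ref{sec5} we prove that $w$ does not extend and deduce Theorem \ref{main}.

\section{Reminders and complements}\label{sec2}

We work over $\C$ and fix a prime $p$. When no coefficients are indicated, cohomology is taken with coefficients in $\F_p$.

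\subsection{Restriction to open subsets}\label{open}
Let $Y$ be a smooth variety of pure dimension $d$ and let $Z\subset Y$ be a closed subvariety. The group $H^i_Z(Y)$ is isomorphic to the Borel--Moore homology group $H^{\mathrm{BM}}_{2d-i}(Z)$. This has the following consequences.
\begin{enumerate}
\item[(a)] If $Z$ has codimension at least $c$, the map $H^i(Y)\to H^i(Y\setminus Z)$ is bijective for $i\le 2c-2$ and injective for $i=2c-1$.
\item[(b)] If $H^1(Y)=0$ and the components of $Z$ of codimension one have linearly independent classes in $H^2(Y)$, then $H^1(Y\setminus Z)=0$.
\item[(c)] If $Z$ is homeomorphic to a complex manifold of dimension $d-1$, there is a Gysin exact sequence
\[
H^2(Y)\to H^2(Y\setminus Z)\to H^1(Z)\to H^3(Y)\to H^3(Y\setminus Z).
\]
\end{enumerate}

\subsection{Pullback by rational maps}\label{rational}
Let $\varphi\colon Y\dashrightarrow X$ be a rational map from a smooth connected quasi-projective variety to a projective variety. Choose a proper birational morphism $\sigma\colon\widetilde Y\to Y$, with $\widetilde Y$ smooth, such that $\widetilde\varphi=\varphi\circ\sigma$ is a morphism. For $y\in H^i(X)$ we set
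\[
\varphi^*y:=\sigma_*\widetilde\varphi^{\,*}y\in H^i(Y).
\]
For a proper birational morphism between smooth varieties, pullback followed by pushforward is the identity. Hence $\varphi^*y$ does not depend on $\sigma$. Its formation commutes with restriction to open subsets of $Y$, and on the domain of $\varphi$ it is the usual pullback.

\begin{lemma}\label{bundle}
Let $T$ be a smooth connected projective variety with $H^1(T)=H^3(T)=0$, and let $T^\circ\subset T$ be an open subset whose complement has codimension at least two. Let $r\colon P\to T^\circ$ be the projectivization of a vector bundle of rank two. Then $\varphi^*y=0$ for every rational map $\varphi\colon P\dashrightarrow X$ and every $y\in H^3(X)$.
\end{lemma}

\begin{proof}
Let $h\in H^2(P)$ be the class of $\Oc_P(1)$. By \ref{open}(a) we have $H^1(T^\circ)=0$. The projective bundle formula therefore gives $\varphi^*y=r^*z$, with $z=r_*(h\cdot\varphi^*y)\in H^3(T^\circ)$.

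Choose a smooth projective compactification $\overline P$ of $P$ such that $r$ extends to a morphism $\overline r\colon\overline P\to T$. Since $r$ is proper, $\overline r^{-1}(T^\circ)=P$. The class $h$ extends to $\overline P$ because it is the class of a divisor. The class $\varphi^*y$ extends because $\varphi$ is also a rational map on $\overline P$. Hence $z$ is the restriction of an element of $H^3(T)=0$.
\end{proof}

\subsection{O'Grady's tenfold}\label{ogrady}
Let $\pi\colon S\to\PP^2$ be the double cover branched along a very general sextic $\Gamma$. It is a K3 surface with $\Pic(S)=\Z H$, where $H=\pi^*\Oc(1)$. The members of $|H|$ are the preimages of lines, and they are integral of arithmetic genus two. The members $C_b$ of $B:=|2H|\cong\PP^5$ are the preimages of conics. They have arithmetic genus five, and $\omega_{C_b}=\Oc_{C_b}(2H)$.

We denote by $D\subset B$ the hypersurface of singular conics and by $R\subset D$ the surface of double lines, so that $D\setminus R$ is smooth. Since $\Pic(S)=\Z H$, the curve $C_b$ is integral for $b\notin D$. Let $B'\subset B\setminus D$ be the open set of smooth conics which meet $\Gamma$ in at least $11$ distinct points. Its complement in $B\setminus D$ has codimension at least two, and for $b\in B'$ the curve $C_b$ is smooth or has a single node.

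Let $M$ be the moduli space of semistable sheaves on $S$ with Mukai vector $(0,2H,0)$, and let $M^s\subset M$ be the stable locus. Tensoring with $H$ identifies $M$ with the moduli space for the vector $(0,2H,4)$. Let $F$ be the moduli space for the vector $(0,H,0)$. It is a hyper-K\"ahler fourfold, so it is simply connected. Direct sum gives a homeomorphism from $\Sym^2F$ to $\Sigma:=M\setminus M^s$, and we write $\Omega\subset\Sigma$ for the image of the diagonal. We shall use the following results of O'Grady \cite{OG}, Lehn and Sorger \cite{LS}, and Perego and Rapagnetta \cite{PR}.

\begin{theorem}\label{resolution}
The blow-up $X\to M$ of the reduced subscheme $\Sigma$ is a projective hyper-K\"ahler manifold of type $\OG$. The preimage of $\Sigma\setminus\Omega$ is a smooth divisor, fibred in $\PP^1$ over $\Sigma\setminus\Omega$. The preimage of $\Omega$ has codimension three.
\end{theorem}

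Theorem \ref{main} is a topological statement, so it is enough to prove it for this $X$. We regard $M^s$ as an open subset of $X$.

The Fitting support defines a morphism $f\colon M\to B$. The composite $X\to B$ is a Lagrangian fibration, so all its fibres have dimension five by \cite{Mat}. For $b\notin D$, the fibre $f^{-1}(b)$ parametrizes the rank one torsion-free sheaves on $C_b$ with Euler characteristic zero, all of which are stable. We set $M':=f^{-1}(B')\subset M^s$.

\subsection{The obstruction class}\label{obstruction}
Let $\fM$ be the stack of stable sheaves with Mukai vector $(0,2H,0)$. It is a quotient stack, and by its cohomology we mean the corresponding equivariant cohomology. The map $g\colon\fM\to M^s$ is a $\C^*$-gerbe. Thus $R^ig_*\Z$ is the constant sheaf with value $H^i(\mathrm B\C^*,\Z)$, and $H^*(\mathrm B\C^*,\Z)=\Z[u]$ with $u$ of degree two. Using the Leray spectral sequence of $g$, we define
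\[
w:=d_3(u)\in H^3(M^s,\Z).
\]
We denote by $\overline w\in H^3(M^s)$ its reduction modulo $p$. Set $\fM':=g^{-1}(M')$. The same spectral sequence with $\F_p$-coefficients gives
\begin{equation}\label{kernel}
\ker\bigl(H^3(M')\to H^3(\fM')\bigr)=\F_p\cdot\overline w|_{M'}.
\end{equation}

\begin{lemma}\label{order}
We have $2w=0$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the universal sheaf on $\fM\times S$. The class $H$ is primitive, so there is a class $\beta\in H_2(S,\Z)$ with $H\cdot\beta=1$. The restriction of $\mathcal E$ to $g^{-1}([E])\times S$ is the tensor product of $E$ with the line bundle of class $u$. As $E$ has rank zero and $c_1(E)=2H$, the K\"unneth component of type $(2,2)$ of the second Chern class of this restriction is $-2u\otimes H$. Hence the slant product $c_2(\mathcal E)/\beta\in H^2(\fM,\Z)$ restricts to $-2u$ on a fibre of $g$, and $d_3(2u)=0$.
\end{proof}

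\section{The Abel--Jacobi map}\label{sec3}

Let $\cH\to B'$ be the relative Hilbert scheme of pairs $(Z,b)$ with $Z\subset C_b$ of length four. The sheaf $I_{Z/C_b}(2H)$ has Euler characteristic zero. These sheaves form a flat family, so they define a morphism
\[
\alpha\colon\cH\longrightarrow\fM'
\]
over $B'$. We write $a=g\circ\alpha\colon\cH\to M'\subset X$.

We need some standard facts on Hilbert schemes of nodal curves. If $C$ is an integral nodal curve, then $C^{[d]}$ is an integral local complete intersection of dimension $d$ \cite{AIK}. The punctual Hilbert schemes of a node have dimension at most one, and the relative Hilbert schemes of the family $xy=t$ are smooth \cite{Ran}. The universal curve over $B$ is a $\PP^4$-bundle over $S$, hence it is smooth. Near a node it is therefore the pullback of the family $xy=t$ by a submersion. It follows that $\cH$ is smooth.

\subsection{A Lefschetz property}

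\begin{proposition}\label{lefschetz}
The map $\alpha^*\colon H^3(\fM')\to H^3(\cH)$ is injective.
\end{proposition}

\begin{proof}
Fix $b\in B'$, set $C=C_b$, and let $\mathfrak J$ be the stack of rank one torsion-free sheaves on $C$ with Euler characteristic zero. We first show that
\begin{equation}\label{fibrewise}
H^j(\mathfrak J)\to H^j(C^{[4]})\ \text{ is bijective for $j\le2$ and injective for $j=3$.}
\end{equation}
Choose a smooth point $x\in C$. For $d\ge4$ consider
\[
\alpha_d\colon C^{[d]}\longrightarrow\mathfrak J,\qquad Z\longmapsto I_Z\otimes\omega_C((d-4)x).
\]
These maps are compatible with the closed embeddings $C^{[d]}\to C^{[d+1]}$ given by $I_Z\mapsto I_Z(-x)$. For $d$ large, the spaces
\[
\Hom\bigl(E,\omega_C((d-4)x)\bigr)=H^1\bigl(C,E(-(d-4)x)\bigr)^\vee
\]
form a vector bundle of rank $d-4$ on $\mathfrak J$, and $\alpha_d$ identifies $C^{[d]}$ with the complement of its zero section. So $\alpha_d^*$ is bijective in degrees at most three for $d$ large.

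The complement of $C^{[d]}$ in $C^{[d+1]}$ is $V=(C\setminus x)^{[d+1]}$. It is a local complete intersection of dimension $d+1$, so $\F_p[d+1]$ is a perverse sheaf on $V$. The Hilbert--Chow morphism from $V$ to the affine variety $\Sym^{d+1}(C\setminus x)$ is proper, with fibres of dimension at most one. The direct image of $\F_p[d+1]$ thus lies in perverse degrees $\ge-1$, and Artin vanishing gives $H^j_c(V)=0$ for $j<d$, see \cite[4.1.2 and 4.2.4]{BBD}. Hence $H^j(C^{[d+1]})\to H^j(C^{[d]})$ is bijective for $j\le d-2$ and injective for $j=d-1$. Descending induction on $d$ proves \eqref{fibrewise}.

Now consider the morphism induced by $\alpha$ between the derived direct images on $B'$ of the constant sheaves on $\fM'$ and $\cH$. The stalks of both complexes compute the cohomology of the fibres. For $\cH$ this is proper base change. For $\fM'$ it follows from proper base change for $f$ and the fact that the sheaves $R^ig_*\F_p$ are constant. By \eqref{fibrewise}, the cone of our morphism has no cohomology sheaves in degrees $\le2$. Its hypercohomology then vanishes in degree two, which gives the result.
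\end{proof}

\subsection{Vanishing on the Hilbert scheme}

\begin{proposition}\label{vanishing}
For every $y\in H^3(X)$ we have $a^*y=0$ in $H^3(\cH)$.
\end{proposition}

\begin{proof}
We use two other smooth varieties of pairs $(Z,b)$, both birational to $\cH$. On each of them $a$ is a rational map, and $a^*y$ is defined as in \ref{rational}.

\smallskip
\emph{Step 1: a $\PP^1$-bundle.}
The variety $T=S^{[4]}$ has $H^1(T)=H^3(T)=0$, since its odd Betti numbers vanish \cite{Got} and its integral cohomology is torsion-free \cite{Mar}. Let $T^\circ\subset T$ be the open set of subschemes which impose independent conditions on $|2H|$.

A subscheme of length four of $\PP^2$ imposes independent conditions on conics unless it lies on a line. Moreover $\pi|_Z$ is a closed embedding unless $Z$ contains a scheme-theoretic fibre of $\pi$. Therefore $Z\notin T^\circ$ if and only if $Z$ contains a fibre of $\pi$ or lies on a member of $|H|$. Each of these two loci has dimension six, hence codimension two in $T$.

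The pairs $(Z,b)\in T^\circ\times B$ with $Z\subset C_b$ form the projectivization $P$ of a vector bundle of rank two on $T^\circ$. By Lemma \ref{bundle}, $a^*y=0$ on $P$.

\smallskip
\emph{Step 2: subschemes containing a fibre of $\pi$.}
These form a divisor in $\cH$ which does not meet $P$. We construct a birational model $E$ of this divisor with $H^1(E)=0$.

Let $L\subset\PP^2\times S^{[2]}$ be the set of pairs $(x,\xi)$ for which there is a line $\ell$ with $x\in\ell$ and $\xi\subset\pi^{-1}(\ell)$. It is the image of the irreducible variety of such triples $(x,\xi,\ell)$, and it meets a general plane $\PP^2\times\{\xi\}$ in a line. So $L$ is an irreducible divisor whose class is nonzero modulo $p$. By \ref{open}(b), its complement has trivial $H^1$.

For $(x,\xi)\notin L$, the scheme $\{x\}\sqcup\pi(\xi)$ has length three and lies on no line. The conics containing it form a plane. We obtain a $\PP^2$-bundle $\overline E$ of triples $(x,\xi,b)$ over the complement of $L$, with $\dim\overline E=8$ and $H^1(\overline E)=0$.

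Let $E\subset\overline E$ be the open set where $\pi^{-1}(x)\cup\xi$ lies in the smooth locus of $C_b$. We claim that $\dim(\overline E\setminus E)\le6$. For a point of $\overline E\setminus E$ the curve $C_b$ is singular, so $b$ lies in a hypersurface of $B$. If $b\notin R$, then $C_b$ has finitely many singular points, and the pairs $(x,\xi)$ which meet one of them form a family of dimension at most two. If $b\in R$ is twice a line $\ell$, then $x\in\ell$ and $\xi$ is nonreduced and supported over $\ell$. Such triples depend on at most five parameters. This proves the claim, and \ref{open}(a) gives $H^1(E)=0$.

\smallskip
\emph{Step 3: conclusion.}
Let $Y$ be the variety of pairs $(Z,b)$, where $b\in B$ and $Z$ is an effective divisor of degree four on the smooth locus of $C_b$. It is smooth over $B$ and irreducible of dimension nine. Let $N\subset Y$ be the set of pairs such that
\begin{itemize}
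\item either $Z$ lies on a member of $|H|$,
\item or $Z=\pi^{-1}(x)+\xi$ as a divisor on $C_b$, with $(x,\xi)\in L$.
\end{itemize}
The space of decompositions $Z=\pi^{-1}(x)+\xi$ is finite over $Y$, so $N$ is closed. Set $Y^\circ=Y\setminus N$. By the description of $T^\circ$ in Step 1, the map
\[
E\longrightarrow Y^\circ\setminus P,\qquad (x,\xi,b)\longmapsto(\pi^{-1}(x)+\xi,\,b)
\]
is bijective. It is also finite, hence a homeomorphism. By \ref{open}(c) and Step 2, the restriction $H^3(Y^\circ)\to H^3(Y^\circ\cap P)$ is injective. Step 1 now gives $a^*y=0$ on $Y^\circ$.

It remains to check that $\cH\setminus Y^\circ$ has codimension at least two in $\cH$. If $Z$ passes through a node of $C_b$, then $b$ lies in a hypersurface and $Z$ lies in a proper closed subset of $C_b^{[4]}$. If $(Z,b)\in N$ with $b\in B'$, we use that a line meets a smooth conic in a scheme of length two. Then $Z$ is a sum of two fibres of $\pi$, or $Z=\pi^{-1}(x)+\xi$ with $x\in\pi(\xi)$. For fixed $b$ both families have dimension two. Since $\cH$ is smooth, the proposition follows from \ref{open}(a).
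\end{proof}

\begin{corollary}\label{multiple}
For every $y\in H^3(X)$ there is $c\in\F_p$ with $y|_{M'}=c\,\overline w|_{M'}$.
\end{corollary}

\begin{proof}
By Propositions \ref{lefschetz} and \ref{vanishing}, the pullback of $y$ to $\fM'$ is zero. Now apply \eqref{kernel}.
\end{proof}

\section{Reducible curves}\label{sec4}

\subsection{Line bundles of bidegree $(2,2)$}
For $b\in D\setminus R$ we have $C_b=C_1\cup C_2$, where $C_1$ and $C_2$ are distinct members of $|H|$ and $C_1\cdot C_2=2$. Consider a line bundle on $C_b$ of bidegree $(d_1,d_2)$ with $d_1+d_2=4$. Its largest subsheaf supported on $C_i$ has Euler characteristic $d_i-3$. So it is stable exactly when $(d_1,d_2)=(2,2)$.

Let $\Delta=f^{-1}(D)\cap M^s$, and let $\Delta^\circ\subset\Delta$ be the open set of these line bundles, for all $b\in D\setminus R$. Line bundles on curves are unobstructed, so $f$ is smooth along $\Delta^\circ$. The map $\Delta^\circ\to D\setminus R$ is surjective, and its fibre $G_b$ is a torsor under the connected group $\Pic^0(C_b)$.

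The set $\Delta\setminus\Delta^\circ$ has dimension at most eight. Indeed, for general $b\in D$ the curves $C_1$ and $C_2$ are smooth and meet in two nodes. The stable sheaves on $C_b$ which are not locally free then come from line bundles on partial normalizations, so they depend on at most four parameters. The other points of $D$ form a set of dimension at most three, and the fibres of $f$ have dimension at most five.

\begin{lemma}\label{honedelta}
The map $f^*\colon H^1(D\setminus R)\to H^1(\Delta^\circ)$ is surjective.
\end{lemma}

\begin{proof}
The morphism $\Delta^\circ\to D\setminus R$ is smooth and surjective with connected fibres. For general $b$ the sequence
\[
\pi_1(G_b)\longrightarrow\pi_1(\Delta^\circ)\longrightarrow\pi_1(D\setminus R)\longrightarrow1
\]
is therefore exact \cite[Lemma 1.5]{Nori}. It suffices to show that every $t\in H^1(\Delta^\circ)$ vanishes on $G_b$.

Let $I\subset S\times S\times|H|$ be the open set of triples $(z,z',C_2)$ such that $\pi(z)\ne\pi(z')$, neither point lies on $C_2$, and both are smooth points of the unique curve $C_1\in|H|$ through them. The complement of $I$ has two components of codimension one, given by $z\in C_2$ and by $z'\in C_2$. Their classes are $H_1+h$ and $H_2+h$, where $H_i$ is the pullback of $H$ from the $i$-th factor and $h$ is the hyperplane class of $|H|$. They are linearly independent modulo $p$, so $H^1(I)=0$ by \ref{open}(b). Thus $t$ pulls back to zero under
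\[
I\longrightarrow\Delta^\circ,\qquad (z,z',C_2)\longmapsto\Oc_{C_1\cup C_2}(H)(z-z').
\]

Fix a general $b\in D$, and let $C_i^\circ$ be the complement in $C_i$ of the two nodes. The pairs $(z,z')\in C_1^\circ\times C_1^\circ$ with $(z,z',C_2)\in I$ form a dense Zariski open subset, whose first homology surjects onto that of $C_1^\circ\times C_1^\circ$. Hence $t$ vanishes on the image of $H_1(C_1^\circ,\Z)$ in $H_1(G_b,\Z)$ under the Abel--Jacobi map. By symmetry the same holds for $C_2^\circ$.

These two images generate $H_1(G_b,\Z)$. Indeed, $\Pic^0(C_b)$ is an extension of $\Pic^0(C_1)\times\Pic^0(C_2)$ by $\C^*$. The group $H_1(C_i^\circ,\Z)$ surjects onto $H_1(\Pic^0(C_i),\Z)$, and a small loop around a node maps to a generator of $H_1(\C^*,\Z)$. So $t|_{G_b}=0$.
\end{proof}

\subsection{Restriction to the nodal locus}

\begin{proposition}\label{restriction}
The restriction map $H^3(M^s)\to H^3(M')$ is injective.
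\end{proposition}

\begin{proof}
Set $M_1=f^{-1}(B\setminus D)$ and $M_2=M_1\cup\Delta^\circ$, so that we have open subsets
\[
M'\subset M_1\subset M_2\subset M^s.
\]
For the first and the last inclusion the complement has codimension at least two, so \ref{open}(a) applies. By \ref{open}(c), it remains to show that the Gysin map $H^1(\Delta^\circ)\to H^3(M_2)$ is zero.

The morphism $f\colon M_2\to B\setminus R$ is smooth along $\Delta^\circ$, which is the preimage of $D\setminus R$. Hence $f^*$ commutes with the Gysin maps of these two divisors. By Lemma \ref{honedelta}, the image of $H^1(\Delta^\circ)$ lies in $f^*H^3(B\setminus R)$. Since $R$ has codimension three in $B=\PP^5$, we have $H^3(B\setminus R)=0$ by \ref{open}(a).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\subsection{Bundles on a curve of genus two}
Fix a smooth curve $C\in|H|$. The moduli space of semistable rank two bundles on $C$ with determinant $\omega_C$ is isomorphic to $\PP^3$, by a theorem of Narasimhan and Ramanan \cite{NR}. Let $U\subset\PP^3$ be the stable locus. Pushing forward to $S$ defines a morphism $i\colon U\to M^s$.

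\begin{lemma}\label{nonzero}
If $p=2$, then $i^*\overline w\neq0$ in $H^3(U)$.
\end{lemma}

\begin{proof}
Let $\theta$ be a theta characteristic on $C$. The stack of rank two bundles $E$ with an isomorphism $\det E\cong\omega_C$ is smooth. At $\theta\oplus\theta$ its automorphism group is $\mathrm{SL}_2$ and its tangent space is $\mathfrak{sl}_2\otimes H^1(C,\Oc_C)\cong\Hom(\C^2,\mathfrak{sl}_2)$. By Luna's slice theorem, see \cite{Las}, this stack is isomorphic to $[\Hom(\C^2,\mathfrak{sl}_2)/\mathrm{SL}_2]$ over analytic neighbourhoods of $\theta\oplus\theta$ and of the origin in the coarse spaces. The stable bundles correspond to the linear maps whose image lies in no Borel subalgebra.

Such maps form a principal bundle under $\mathrm{SL}_2/\pm1=\mathrm{SO}_3(\C)$ over an open subset of $U$. Let $V$ be the associated oriented real vector bundle of rank three. On this open subset, the pullback of the gerbe $g$ is induced by the $\{\pm1\}$-gerbe of liftings of the principal bundle to $\mathrm{SL}_2$. Therefore $i^*w$ restricts to the integral Bockstein of the Stiefel--Whitney class $w_2(V)$, and $i^*\overline w$ restricts to $w_3(V)$.

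We exhibit a closed three-manifold on which $w_3(V)$ is nonzero. Identify $\mathfrak{sl}_2$ with $\C^3$ by an orthonormal basis, and let $\iota\colon\C^2\to\C^3$ be the inclusion of the first two coordinates. Its image is a nondegenerate plane, so it is not a Borel subalgebra. For small $\varepsilon>0$, send $\gamma\in\mathrm U(2)$ to $\varepsilon\,\iota\circ\gamma^{-1}$. This map is equivariant for the embedding $\mathrm O(2)\to\mathrm{SO}(3)$ given by $k\mapsto k\oplus\det k$. It thus induces a continuous map
\[
\Lambda:=\mathrm U(2)/\mathrm O(2)\longrightarrow U.
\]
The pullback of $V$ is $Q\oplus\det Q$, where $Q$ is the real plane bundle associated with $\mathrm U(2)\to\Lambda$. So $w_3(V)$ pulls back to $w_1(Q)w_2(Q)$.

The map $\det^2\colon\Lambda\to\mathrm U(1)$ is a fibration with fibre $\mathrm{SU}(2)/\mathrm{SO}(2)=S^2$, and $w_1(Q)$ is Poincar\'e dual to this fibre. The restriction of $Q$ to the fibre is associated with the Hopf fibration, so it has Euler number $\pm1$. Hence $w_1(Q)w_2(Q)\ne0$.
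\end{proof}

\begin{proposition}\label{noextension}
If $p=2$, the class $\overline w\in H^3(M^s)$ is not the restriction of a class in $H^3(X)$.
\end{proposition}

\begin{proof}
Regard $i$ as a rational map $\PP^3\dashrightarrow X$. By \ref{rational}, for every $y\in H^3(X)$ the class $i^*y\in H^3(U)$ extends to $\PP^3$, so it is zero. We conclude by Lemma \ref{nonzero}.
\end{proof}

\subsection{The exceptional divisor}

\begin{proposition}\label{exceptional}
The restriction map $H^3(X)\to H^3(M^s)$ is injective.
\end{proposition}

\begin{proof}
Let $X^\circ\subset X$ be the complement of the preimage of $\Omega$, and set $\Sigma^\circ=X^\circ\setminus M^s$. By Theorem \ref{resolution} and \ref{open}(a), we have $H^j(X)=H^j(X^\circ)$ for $j\le3$. The Gysin sequence thus reads
\[
H^2(X)\longrightarrow H^2(M^s)\xrightarrow{\ \mathrm{res}\ }H^1(\Sigma^\circ)\longrightarrow H^3(X)\longrightarrow H^3(M^s),
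\]
and we have to show that $\mathrm{res}$ is surjective.

The divisor $\Sigma^\circ$ is fibred in $\PP^1$ over $\Sigma\setminus\Omega$. The latter is the quotient by a free involution of the complement of the diagonal in $F\times F$, which is simply connected. So $\pi_1(\Sigma^\circ)=\Z/2$, and there is nothing to prove when $p$ is odd.

Let $p=2$, so that $H^1(\Sigma^\circ)=\F_2$. By Lemma \ref{order}, $w$ is the integral Bockstein of a class $v\in H^2(M^s)$, and then $\overline w=\mathrm{Sq}^1v$. If $\mathrm{res}(v)$ were zero, then $v$ would extend to $X$, and so would $\overline w$. This contradicts Proposition \ref{noextension}. Hence $\mathrm{res}(v)$ generates $H^1(\Sigma^\circ)$.
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y\in H^3(X,\F_p)$. By Corollary \ref{multiple} and Proposition \ref{restriction}, we have $y|_{M^s}=c\,\overline w$ for some $c\in\F_p$. If $p$ is odd, then $\overline w=0$ by Lemma \ref{order}. If $p=2$, then $c=0$ by Proposition \ref{noextension}. In both cases $y|_{M^s}=0$, and Proposition \ref{exceptional} gives $y=0$.
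\end{proof}

\begin{thebibliography}{99}

\bibitem{AIK} A. Altman, A. Iarrobino and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{dCRS} M. A. de Cataldo, A. Rapagnetta and G. Sacc\`a, \emph{The Hodge numbers of O'Grady 10 via Ng\^o strings}, J. Math. Pures Appl. 156 (2021).

\bibitem{Got} L. G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. 286 (1990).

\bibitem{HV} M. Hartlieb and M. Verni, \emph{On the topological Brauer group of generalized Kummer varieties}, arXiv:2512.14262.

\bibitem{KM} S. Kapfer and G. Menet, \emph{Integral cohomology of the generalized Kummer fourfold}, Algebr. Geom. 5 (2018); erratum, arXiv:1907.07031.

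\bibitem{Las} Y. Laszlo, \emph{Local structure of the moduli space of vector bundles over curves}, Comment. Math. Helv. 71 (1996).

\bibitem{LS} M. Lehn and C. Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. 15 (2006).

\bibitem{Mar} E. Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. 208 (2007).

\bibitem{Mat} D. Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000).

\bibitem{MS} A. Merkurjev and A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).

\bibitem{NR} M. S. Narasimhan and S. Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. 89 (1969).

\bibitem{Nit} N. Nitsure, \emph{Cohomology of desingularization of moduli space of vector bundles}, Compositio Math. 69 (1989).

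\bibitem{Nori} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem{OG} K. O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. 512 (1999).

\bibitem{PR} A. Perego and A. Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. 678 (2013).

\bibitem{Ran} Z. Ran, \emph{A note on Hilbert schemes of nodal curves}, J. Algebra 292 (2005).

\bibitem{Rap} A. Rapagnetta, \emph{On the Beauville form of the known irreducible symplectic varieties}, Math. Ann. 340 (2008).

\bibitem{Tot} B. Totaro, \emph{The integral cohomology of the Hilbert scheme of points on a surface}, Forum Math. Sigma 8 (2020).

\end{thebibliography}

\end{document}
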